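# Full efficiency of Gaussian quasi-likelihood estimation in large-count time series with latent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gaussian quasi-likelihood estimation becomes fully efficient as the counts of a time series grow, even when the dynamics are nonlinear and part of the state is unobserved. For stable Markov models with counts of size $N$, we expand the exact score of $T$ observations to every order in $N^{-1/2}$, with constants that do not depend on $T$. As a consequence, the centred Kalman filter quasi-score loses only a fraction $O(1/N)$ of the Fisher information. The resulting estimator is asymptotically equivalent to the exact maximum likelihood estimator, and locally minimax, when $N$ and $T$ diverge at arbitrary relative rates. The fully observed case proves a conjecture of Armillotta and Gorgi on pseudo-variance estimators. The expansion also gives the information carried by cumulants of any order in linear branching models, and the efficiency bound for the dispersion of a thinning operator.

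*Keywords:* Hidden Markov models, integer-valued autoregressions, local asymptotic normality, quasi-maximum likelihood.

*JEL codes:* C13, C22, C32.

## 1 Introduction

Many count time series are totals over a population whose members survive, reproduce and are reported at random. Integer-valued autoregressive (INAR) models have this form, as do Poisson INGARCH models and many epidemic and ecological models. Their exact likelihood involves high-order convolutions. When part of the population is unobserved, it is also a sum over latent paths. The Maximum Likelihood Estimator (MLE) is therefore often replaced by a Gaussian quasi-MLE, computed with the Kalman filter (Fearnhead et al., 2014; Narci et al., 2021; Lewis et al., 2025).

Armillotta and Gorgi (2024) study the fully observed version, the restricted Pseudo-Variance Quasi-MLE (PVQMLE), in which the conditional mean and variance share parameters. They prove that it improves on weighted least squares for a scalar parameter, under conditions on skewness and kurtosis. In their simulations it does much more: it matches the MLE. Arguing from the saddlepoint approximation of Pedeli et al. (2015), they expect it to approach the MLE in INAR models as the counts grow, and they conjecture similar behaviour in other models.

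Write $N$ for the size of the counts and $T$ for the length of the series. The closest rigorous result is due to Goodman (2022). He compares the exact MLE with saddlepoint and normal approximations for a sum of $N$ independent terms, and finds different rates for parameters that do and do not enter the mean. His sample size is fixed, and the joint limit is expressly excluded. The large-population consistency theory of Whitehouse et al. (2023) also has a fixed horizon. Ogden (2017, 2021) allows many latent variables, but limits their number relative to the information on each. Picard (1991) proves small-noise efficiency of the extended Kalman filter for estimating the state.

Two obstacles arise for long series with latent states. First, the Gaussian model does not stay close to the true one: for Poisson data, the sample skewness separates them once $T/N\to\infty$. Second, the information in the complete data is not a useful upper bound. For a reporting probability it has order $NT$, while the observed information has order $T$.

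In this paper we remove all restrictions between $N$ and $T$. Theorem 1 expands the exact observed score in polynomials, to every order and for every pattern of observed coordinates. We deduce three results.

1. The Gaussian quasi-score loses a fraction $O(1/N)$ of the information, and this order is sharp. Polynomial corrections reduce the loss below any power of $1/N$.
2. Whenever $N,T\to\infty$, the model is locally asymptotically normal, and the centred Gaussian estimator is equivalent to the exact MLE.
3. In linear branching models, a parameter that first affects the $k$th cumulants has information asymptotic to $J_kT/N^{k-2}$, with $J_k$ explicit.

The proof subtracts from the complete-data score terms whose conditional mean given the observations is exactly zero. It needs no stability theory for the nonlinear filter. Repeated Gaussian integration by parts is a known way of producing expansions, in Stein's method (Barbour, 1986) and for lattice spin systems (Bricmont et al., 1980; see also Helffer and Sjöstrand, 1994). Here we apply it only to the latent coordinates and bound the remainder under the joint law, so no convexity is needed and the coordinates may be discrete.

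Section 2 presents the models and estimators, and Section 3 the score expansion. Efficiency is treated in Section 4 and testing in Section 5. Section 6 concludes, and Appendix A contains all proofs.

## 2 Specification and estimation

### 2.1 Gaussian quasi-likelihood estimators

For each integer $N$, let $\{X_t\}_{t\in\mathbb Z}$ be a stationary Markov chain of order $p$ with $d$ coordinates, each integer-valued or continuous. The state space consists of all such points $x$ with $x/N$ in a convex set $\mathcal Z\subset\mathbb R^d$. Bold letters stack $p$ values, as in $\mathbf X_t=(X_t',\dots,X_{t-p+1}')'$, and $\mathcal F_t=\sigma(X_s:s\le t)$. The transition density, relative to counting and Lebesgue measures, is $\pi_\theta(x\mid\mathbf x)$.

The parameter lies in a compact convex set $\bar\Theta\subset\mathbb R^m$. Estimators are computed over a compact subset $\Theta$ of its interior. We observe $Y_1,\dots,Y_T$, where $Y_t$ consists of the first $r$ coordinates of $X_t$.

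The conditional mean is
$$\lambda_t=\mathrm E(X_t\mid\mathcal F_{t-1})=Nf_\theta(\mathbf X_{t-1}/N),\qquad f_\theta:\mathcal Z^p\to\mathcal Z. \tag{1}$$
Let $\mu_\theta=f_\theta(\boldsymbol\mu_\theta)$ be its equilibrium and $A_\theta$ the Jacobian of $f_\theta$ there. Put
$$\epsilon=N^{-1/2},\qquad \xi_t=\epsilon(X_t-N\mu_\theta),\qquad e_t=\xi_t-A_\theta\boldsymbol\xi_{t-1}.$$

The *working model* is the stationary autoregression in which the $e_t$ are iid $\mathcal N(0,\Sigma_\theta)$, with $\Sigma_\theta$ specified in A3 below. A star marks moments under this model. Let $\Gamma_\theta(k)$ be its autocovariances for the first $r$ coordinates, and let $g_\theta(\omega)=\sum_k\Gamma_\theta(k)e^{-\mathrm ik\omega}$. Stack the vectors $\eta_t$, made of the first $r$ coordinates of $\xi_t$, into $\eta=(\eta_1',\dots,\eta_T')'$, and put $\Gamma_\theta=\mathrm{Var}^*(\eta)$. The quasi-likelihood and quasi-score are
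$$L_T(\theta)=-\tfrac12\log\det\Gamma_\theta-\tfrac12\eta'\Gamma_\theta^{-1}\eta,\qquad \Psi(\theta)=\partial_\theta L_T(\theta). \tag{2}$$
Note that $\eta$ depends on $\theta$. The Kalman filter evaluates (2) in $O(T)$ operations, whatever the size of the counts.

We parametrize the model by $\theta=(\alpha',\beta')'$, where $\alpha$ consists of the first $r$ coordinates of $\mu_\theta$. Let $D$ be the diagonal matrix with entries $\sqrt{NT}$ for $\alpha$ and $\sqrt T$ for $\beta$.

Let $\tilde\theta$ maximize $L_T$. Linearization can bias the quasi-score, so we also define the *centred estimator* $\hat\theta$. It is the solution of
$$\Psi(\theta)-\mathrm E_\theta\Psi(\theta)=0 \tag{3}$$
that minimizes $|D(\theta-\tilde\theta)|$, or $\tilde\theta$ if there is no solution. The centring involves only the first two moments of the observed process.

When $d=r=1$, let $\nu_t(\theta)$ be the conditional variance. The restricted PVQMLE with correctly specified variance maximizes
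$$\sum_t\Big\{-\tfrac12\log\nu_t(\theta)-\frac{[Y_t-\lambda_t(\theta)]^2}{2\nu_t(\theta)}\Big\}. \tag{4}$$

### 2.2 Examples

**Example 1 (INAR models).** Let $Y_t=\sum_{h=1}^pa_h\circ Y_{t-h}+\varepsilon_t$, with independent thinnings and $\sum a_h<1$. Here $a_h\circ n$ is a sum of $n$ iid counts with mean $a_h$ and variance $b_h$. The innovation is a sum of $N$ iid counts with mean $w_1>0$ and variance $w_2>0$, for instance a Poisson variable with mean $Nw_1$.

**Example 2 (under-reporting).** Let $Z_t$ be an INAR(1) process with binomial thinning and Poisson innovations. Each individual is reported with probability $\varrho$, and $Y_t$ is the number reported. Then $X_t=(Y_t,Z_t)'$ is Markov. We have $\Gamma_\theta(0)=\alpha$ and $\Gamma_\theta(k)=\alpha\varrho a^{|k|}$ for $k\ne0$.

**Example 3 (INGARCH models).** Each member of a latent pool stays there with probability $c$, and otherwise becomes a case. The count $Y_t$ consists of these cases and a Poisson$(Nw)$ number of imported ones. Each case adds a Poisson$(\kappa)$ number of members to the pool, with $\kappa<1$. Given the observed past, the pool is Poisson. Hence $Y_t$ is conditionally Poisson, with mean $m_t=(1-c)(Nw+\kappa Y_{t-1})+cm_{t-1}$. This representation of the Poisson INGARCH(1,1) model follows Bracher (2022).

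**Example 4 (nonlinear population models).** In Example 2, let $Z_t$ instead be conditionally Poisson with mean $N\phi(Z_{t-1}/N)$, where $\phi(z)=w+Rz/(1+cz)$ and $w,R,c>0$. By concavity, the fixed point $\mu$ satisfies $|\phi(z)-\mu|\le(1-w/\mu)|z-\mu|$.

Double-bounded and other continuous models appear in Section 3.2.

## 3 Asymptotic theory

A *site* is a pair $i=(t,j)$, and $\xi_i$ is coordinate $j$ of $\xi_t$. Distances between sites are distances between their dates. We allow any set $O\subset\{1,\dots,T\}\times\{1,\dots,d\}$ of observed sites.

The constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line. They may depend on the order of a moment or an expansion, but **never on $N$, $T$, $t$, $\theta$ or $O$**. All statements are for $N$ above a threshold with the same uniformity. Smooth means infinitely differentiable, and $\|\cdot\|_q$ is the $L^q$ norm. We use the following assumptions.

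**A1** (a) The map $f_\theta$ is $C$-Lipschitz. The equilibrium $\mu_\theta$ is smooth in $\theta$ and interior to $\mathcal Z$. Every solution of $z_t=f_\theta(\mathbf z_{t-1})$ satisfies $|z_t-\mu_\theta|\le C\rho^t|\mathbf z_0-\boldsymbol\mu_\theta|$.

(b) For every $q$, $\mathrm E(|X_t-\lambda_t|^q\mid\mathcal F_{t-1})\le C(N+|\mathbf X_{t-1}|)^{q/2}$.

**A2** The density $\pi_\theta$ is continuously differentiable in $\theta$, and the set where it is positive does not depend on $\theta$. For every $q$, the score $s_t=\partial_\theta\log\pi_\theta(X_t\mid\mathbf X_{t-1})$ satisfies $\mathrm E(|s_t|^q\mid\mathcal F_{t-1})\le C(N+|\mathbf X_{t-1}|)^C$.

**A3** The matrices $A_\theta$ and $\Sigma_\theta\succ0$ are smooth in $\theta$. Let $\varphi$ be the $\mathcal N(0,\Sigma_\theta)$ density. There are polynomials $W_0=1,W_1,\dots$ and $\tilde W_{-1},\tilde W_0,\dots$ in $(\xi_t,\boldsymbol\xi_{t-1})$, free of $N$ and with degrees and coefficients bounded in $\theta$, with the following property. For every $K$ there is $\delta>0$ such that
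$$\epsilon^{-d}\pi_\theta=\varphi(e_t)\sum_{j=0}^K\epsilon^jW_j+O(\epsilon^K),\qquad \epsilon^{-d}\partial_\theta\pi_\theta=\varphi(e_t)\sum_{j=-1}^K\epsilon^j\tilde W_j+O(\epsilon^K),$$
uniformly when all coordinates of $(\xi_t,\boldsymbol\xi_{t-1})$ are at most $N^\delta$ in absolute value.

**A4** With $\theta=(\alpha',\beta')'$ as above, the map $\theta\mapsto(\alpha,g_\theta)$ is injective. For every $\theta$, the matrix $J_\beta$ with entries
$$\frac1{4\pi}\int_{-\pi}^{\pi}\mathrm{tr}\big(g_\theta^{-1}\,\partial_{\beta_a}g_\theta\;g_\theta^{-1}\,\partial_{\beta_b}g_\theta\big)\,d\omega$$
is positive definite. We put $J=\mathrm{diag}(g_\theta(0)^{-1},J_\beta)$.

Assumption A1(a) concerns only a deterministic recursion. Assumptions A1(b), A2 and A3 concern a single transition of the complete chain, and they are verified below. Assumption A4 says that the working model identifies the parameter. Nothing is assumed about the filter or the observed likelihood. Assumption A4 and the parametrization by $(\alpha,\beta)$ are used only in Section 4.

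Let $S_O$ be the score of $X_O$ under the stationary law. Call a polynomial in $\xi_O$ *additive* if it has no constant term, has degree at most $C$, and the coefficient of $\xi_{i_1}\cdots\xi_{i_n}$ is bounded by $C\rho^{\max_{a,b}|i_a-i_b|}$.

**Theorem 1.** *Under A1–A3, there are vectors $G_{-1},G_0,G_1,\dots$ of additive polynomials in $\xi_O$, with coefficients free of $N$, such that for all $K\ge0$, $q\ge2$ and $T\ge1$,*
$$\Big\|S_O-\sum_{j=-1}^{K-1}\epsilon^j(G_j-\mathrm EG_j)\Big\|_q\le C\epsilon^K\sqrt T. \tag{5}$$
*Let $\mu_O$ list the equilibrium values at the sites of $O$, and let $\Gamma_O=\mathrm{Var}^*(\xi_O)$. For every direction $h\in\mathbb R^m$,*
$$h'G_{-1}=(\partial_h\mu_O)'\Gamma_O^{-1}\xi_O. \tag{6}$$
*If $\partial_h\mu_O=0$, then also*
$$h'G_0=\tfrac12\xi_O'\Gamma_O^{-1}(\partial_h\Gamma_O)\Gamma_O^{-1}\xi_O. \tag{7}$$

The error in (5) grows like $\sqrt T$, as the score itself does. This is why no relation between $N$ and $T$ will be needed.

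### 3.1 Integer-valued models

Put $z=\mathbf X_{t-1}/N$, with coordinates $z_1,\dots,z_{dp}$, and $z_0=1$. With $\mathcal Z=[0,\infty)^d$, consider
$$X_t=\sum_{l=0}^{dp}\ \sum_{i=1}^{Nz_l}\zeta_{t,l,i}. \tag{8}$$
Given the past, the summands are independent. Each $\zeta_{t,l,i}$ is a copy of a vector $\zeta_l$ of non-negative integers whose law may depend on $(z,\theta)$. Thus $f_\theta(z)=\sum_lz_l\mathrm E\zeta_l$. We call the model *linear* if these laws do not depend on $z$. In that case the working model has the correct first two moments, so $\mathrm E_\theta\Psi(\theta)=0$.

**Proposition 1.** *Suppose that model (8) satisfies A1(a) and the following conditions.*

1. *The probability function of $\zeta_l$ is continuously differentiable in $\theta$, with support free of $\theta$. For every $q$, its score has $L^q$ norm at most $C(1+|z|)^C$, and $z_l\|\zeta_l-\mathrm E\zeta_l\|_q^2\le C(1+|z|)$.*
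2. *The characteristic functions $\chi_l(v)$ of the $\zeta_l$ are smooth in $(v,z,\theta)$ near $z=\boldsymbol\mu_\theta$. At $z=\boldsymbol\mu_\theta$, $\prod_l|\chi_l(v)|<1$ for all $v\notin2\pi\mathbb Z^d$.*

*Then A1–A3 hold.*

The last inequality says that the differences of support points of the $\zeta_l$ generate $\mathbb Z^d$. The proposition covers Examples 2–4 on compact sets of interior parameter values. It covers Example 1 for any regular families of thinning and innovation laws satisfying conditions 1 and 2.

### 3.2 Double-bounded and continuous models

**Proposition 2.** *Assume A1(a). Then A1–A3 hold in each of the following cases.*

1. *$X_t/N$ is conditionally beta with mean $f_\theta(z)$ and precision $N\phi_\theta$. Here $f$ is smooth on $[0,1]^p\times\bar\Theta$ with values in $(0,1)$, and $\phi_\theta>0$ is smooth.*
2. *$X_t/N$ is conditionally $\mathcal N(f_\theta(z),V_\theta(z)/N)$. Here $f$ and $V$ are smooth, $V$ and $V^{-1}$ are bounded, and $\partial_\theta f$ and $\partial_\theta V$ grow at most polynomially in $z$.*

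The second case covers stable nonlinear state space models with small, nondegenerate Gaussian shocks.

## 4 Efficiency of Gaussian quasi-likelihood

### 4.1 Comparison to maximum likelihood

Let $P_\theta$, $S_T$ and $I_T$ be the exact density, score and Fisher information of $Y_1,\dots,Y_T$. The Godambe information of a centred estimating function $U$ is
$$\mathcal G(U)=\mathrm{Cov}(S_T,U)\,\mathrm{Var}(U)^{-1}\,\mathrm{Cov}(U,S_T).$$
It is the inverse of the usual sandwich covariance matrix.

**Theorem 2.** *Under A1–A4, $D^{-1}I_TD^{-1}\to J$ uniformly in $\theta$ as $\min(N,T)\to\infty$. For all $N,T\ge C$,*
$$(1-C/N)\,I_T\preceq\mathcal G(\Psi-\mathrm E\Psi)\preceq I_T. \tag{9}$$
*If $\Psi-\mathrm E\Psi$ is replaced by the sum in (5), with $K\ge1$, then (9) holds with $C/N^K$ in place of $C/N$.*

The order $1/N$ cannot be improved. For iid Poisson data with mean $\lambda=N\alpha$, the first four moments give $I_T/\mathcal G=1+2\lambda/(2\lambda+1)^2$.

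The next theorem passes from estimating functions to estimators. Let $\hat\theta_{ML}$ be a global maximizer of the exact likelihood over $\Theta$.

**Theorem 3.** *Assume A1–A4, let the true value $\theta_0$ be interior to $\Theta$, and let $N,T\to\infty$ in any manner. Put $\Delta=D^{-1}(\Psi-\mathrm E\Psi)(\theta_0)$ and $J=J(\theta_0)$. Then $\Delta\xrightarrow{d}\mathcal N(0,J)$ and, uniformly over bounded $h$,*
$$\log\frac{P_{\theta_0+D^{-1}h}}{P_{\theta_0}}=h'\Delta-\tfrac12h'Jh+o_p(1). \tag{10}$$
*Moreover,*
$$D(\hat\theta-\theta_0)=J^{-1}\Delta+o_p(1),\qquad D(\hat\theta_{ML}-\theta_0)=J^{-1}\Delta+o_p(1). \tag{11}$$
*The uncentred estimator $\tilde\theta$ has the same expansion if $T/N\to0$. In linear models (8) it has this expansion without any restriction on $T$.*

Let $\ell$ be a bounded, continuous, symmetric and quasi-convex loss. By (10) and the local asymptotic minimax theorem (Ibragimov and Has'minskii, 1981, Section II.12), every sequence of estimators $\check\theta$ satisfies
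$$\lim_{R\to\infty}\liminf_{N,T\to\infty}\ \sup_{|D(\theta-\theta_0)|\le R}\mathrm E_\theta\,\ell\big(D(\check\theta-\theta)\big)\ge\mathrm E\,\ell\big(\mathcal N(0,J^{-1})\big).$$
By (11) and Le Cam's third lemma, $\hat\theta$ attains this bound.

The estimator uses only the working model and the first two moments. It is therefore efficient simultaneously in all models satisfying A1–A4 that share these ingredients. Further knowledge of the thinning and innovation laws brings no first-order gain.

### 4.2 Efficiency of the PVQMLE

For a fully observed series, the conjecture of Armillotta and Gorgi holds with a rate.

**Corollary 1.** *Assume A1–A4 with $d=r=1$, and let the conditional variance be $\nu_t=N\sigma^2(\mathbf X_{t-1}/N,\theta,\epsilon)$ with $\sigma^2\ge c$. Suppose that $f$ and $\sigma^2$ are smooth near $z=\boldsymbol\mu_\theta$, $\epsilon=0$, and that their $\theta$-derivatives are bounded by $C(1+|z|)^C$. Let $\Sigma_{PV}$ be the sandwich covariance matrix of the maximizer of (4), and let $\iota=\mathrm E(s_ts_t')$. Then*
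$$\iota^{-1}\preceq\Sigma_{PV}\preceq(1+C/N)\,\iota^{-1}.$$

The extra conditions hold for smoothly parametrized INAR($p$) models and for the beta models of Proposition 2. The inequality is preserved by reparametrization and by passing to the block of mean parameters.

As an illustration, take the INAR(1) model with binomial thinning and Poisson innovations. Here $g_\theta(\omega)=\alpha(1-a^2)/|1-ae^{\mathrm i\omega}|^2$. The efficient variance for $a$ therefore tends to
$$\frac{(1-a^2)^2}{1+a^2},$$
against $1-a^2$ for weighted least squares. For $a=0.85$ and $T=2000$, the implied standard errors are $0.0047$ and $0.0118$. Table 1 of Armillotta and Gorgi (2024), where the mean count is only 20, reports root mean squared errors of $0.0049$ and $0.0119$.

## 5 Testing restrictions

We now consider features that the first two moments do not identify. Take a linear model (8) with $r=1$ and scalar $\theta$. The joint cumulants of order $j$ of $\{Y_t\}$ have the form $Nc_j(t_1,\dots,t_j)$, with $c_j$ free of $N$. A dot denotes the derivative in $\theta$. Define
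$$\dot g_k(\omega_1,\dots,\omega_{k-1})=\sum_{t_1,\dots,t_{k-1}}\dot c_k(0,t_1,\dots,t_{k-1})\,e^{-\mathrm i\sum_lt_l\omega_l},$$
$$J_k=\frac1{k!\,(2\pi)^{k-1}}\int_{[-\pi,\pi]^{k-1}}\frac{|\dot g_k(\omega_1,\dots,\omega_{k-1})|^2}{g_\theta(\omega_1)\cdots g_\theta(\omega_{k-1})\,g_\theta(\omega_1+\dots+\omega_{k-1})}\,d\omega .$$
For $k=2$ this is Whittle's formula.

**Theorem 4.** *Let this model satisfy the conditions of Proposition 1. Suppose that $c_1,\dots,c_{k-1}$ do not depend on $\theta$, for some $k\ge3$, and put $n=T/N^{k-2}$. As $N,T\to\infty$:*

1. *$I_T/n\to J_k$.*
2. *If $n\to0$, the total variation distance between the laws of the data at any two parameter values tends to zero.*
3. *If $n\to\infty$, the model is locally asymptotically normal at interior points, with rate $\sqrt n$ and information $J_k$.*

Related limits on estimation are known for supercritical branching processes (Lockhart, 1982) and coarsely sampled compound Poisson processes (Duval, 2014). Hierarchies of moments also govern independent observations with a low signal-to-noise ratio (Bandeira et al., 2020; Balanov et al., 2026).

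Armillotta and Gorgi test a restriction $b=\psi(a)$ on the thinning operator. Their Wald statistic uses the unrestricted PVQMLE, in which $a$, $b$, $w_1$ and $w_2$ are all free. Theorem 4 gives the benchmark for this test.

**Corollary 2.** *Take $p=1$ in Example 1, with all moments finite, and put $\Sigma=b\alpha+w_2$. Suppose that the thinning law has at least three support points. Suppose also that the innovation summand has at least four, two of them consecutive. Then there is a submodel through the true law, indexed by $b$ and with fixed conditional mean, to which Theorem 4 applies with $k=3$ and*
$$J_3=\frac1{2\Sigma(1-a^2)}.$$
*For smooth $\psi$, the sandwich variance of the unrestricted PVQMLE of $b-\psi(a)$ is $(1+o(1))N/J_3$ as $N\to\infty$.*

Thus, when the innovation law is unspecified and $T=o(N)$, no test of Poisson or geometric thinning has asymptotic power above its level against these fixed alternatives. When $T\to\infty$ and then $N\to\infty$, the contrast in the Wald statistic attains the information bound. Binomial thinning has two support points, and is a boundary case outside this corollary.

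## 6 Conclusions

Near a stable equilibrium, Gaussian quasi-likelihood retains all but a fraction $O(1/N)$ of the information in a series of large counts, provided the working model identifies the parameter. This holds with nonlinear dynamics and latent states, however long the series is. The remaining information can be recovered to any order by polynomial estimating functions. The theory does not cover unit roots, cycles, or noise that stays non-Gaussian as the level grows, as in duration models with a fixed error law.

## Appendix A Proofs of results

The lemmas of Section A.2 do not depend on Section A.1. Both sections use two definitions.

A random variable $U$ is *concentrated at $t$ with size $a$* if, for every $q$ and all $k\ge0$,
$$\|U\|_q\le Ca,\qquad \|U-\mathrm E(U\mid X_{t-k},\dots,X_{t+k})\|_q\le Ca\rho^k.$$

A polynomial of bounded degree, possibly with infinitely many terms, is *localized at $t$* if the coefficient of $\xi_{i_1}\cdots\xi_{i_n}$ is bounded by $C\rho^{|i_1-t|+\dots+|i_n-t|}$.

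By Lemma 1 and Hölder's inequality, a localized polynomial converges in every $L^q$ and is concentrated at $t$ with size 1. An additive polynomial is a sum of $T$ polynomials localized at $1,\dots,T$. Conversely, take polynomials in $\xi_O$, one localized at each $t$. After their constant terms are removed, their sum over $t$ is additive.

### A.1 Proofs

**Proof of Theorem 1.** Expand $s_t$ through order $K$ by Lemma 5, and apply Lemma 6 to each coefficient. This gives
$$\mathrm E(s_t\mid X_O)=\sum_{j=-1}^{K}\epsilon^jG_{t,j}+\mathrm E(r_t\mid X_O). \tag{A.1}$$
Here $G_{t,j}$ is a polynomial in $\xi_O$, localized at $t$ and free of $N$ and $K$. The remainder $r_t$ is concentrated at $t$ with size $\epsilon^{K+1}$. Since $\mathrm Es_t=0$, we may centre every term in (A.1).

Define the additive polynomials $G_j=\sum_{t\le T}[G_{t,j}-G_{t,j}(0)]$. By Lemma 3, $S_O=\sum_{t\le T}\mathrm E(s_t\mid X_O)$.

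For $t<-N$, Lemma 1 and A2 give $\|\mathrm E(s_t\mid X_O)\|_q\le CN^C\rho^{|t|}$. Also $\|G_{t,j}-\mathrm EG_{t,j}\|_q\le C\rho^{|t|}$, because every variable in $G_{t,j}$ has a positive date. These dates therefore contribute less than any power of $\epsilon$.

For the other dates, Lemma 2 and Jensen's inequality give
$$\Big\|\mathrm E\Big(\sum_{t=-N}^T(r_t-\mathrm Er_t)\,\Big|\,X_O\Big)\Big\|_q\le C\epsilon^{K+1}\sqrt{T+N+1}\le C\epsilon^K\sqrt T.$$
Lemma 2 also bounds $\epsilon^K\|G_K-\mathrm EG_K\|_q$ by $C\epsilon^K\sqrt T$. This proves (5).

To identify the leading polynomials, fix $O$ and a polynomial $U$, and let $a_N(\theta)=\mathrm E_\theta U(\xi_O)$. In the rest of this proof the bounds may depend on $O$ and $U$. By Lemma 3, $a_N$ is continuously differentiable, and
$$\partial_ha_N=\mathrm E(U\,h'S_O)-\epsilon^{-1}(\partial_h\mu_O)'\mathrm E\nabla U. \tag{A.2}$$
By (5) and the moment expansion in Lemma 6, the right side is $\epsilon^{-1}b_{-1}(\theta)+b_0(\theta)+O(\epsilon)$ uniformly in $\theta$. Moreover $a_N\to\mathrm E^*U$ uniformly.

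Thus $\epsilon a_N\to0$ while its derivative converges uniformly to $b_{-1}$, which forces $b_{-1}=0$. The same reasoning applied to $a_N$ gives
$$\partial_h\mathrm E_\theta U(\xi_O)=\partial_h\mathrm E^*_\theta U(\xi_O)+O(\epsilon). \tag{A.3}$$

The identity $b_{-1}=0$ and Gaussian integration by parts yield
$$\mathrm{Cov}^*(U,h'G_{-1})=(\partial_h\mu_O)'\mathrm E^*\nabla U=\mathrm{Cov}^*\big(U,(\partial_h\mu_O)'\Gamma_O^{-1}\xi_O\big).$$
As $U$ is arbitrary, (6) follows. If $\partial_h\mu_O=0$, then (A.2) and (A.3) give $\mathrm{Cov}^*(U,h'G_0)=\partial_h\mathrm E^*U$ for all $U$. Hence $h'G_0$ is the score of $\mathcal N(0,\Gamma_O)$ up to a constant, which is (7). ∎

**Proof of Proposition 1.** The Marcinkiewicz–Zygmund inequality gives A1(b). Each transition probability is a finite sum of products of individual probabilities. So $s_t$ is a conditional expectation of the sum of the individual scores, and A2 follows.

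Put $\Sigma_\theta=\sum_lz_l\mathrm{Var}(\zeta_l)$ at $z=\boldsymbol\mu_\theta$. If $v'\Sigma_\theta v=0$ with $v\ne0$, every $v'\zeta_l$ is constant, contrary to condition 2. Hence $\Sigma_\theta\succ0$. With compactness, this gives $\prod_l|\chi_l(v)|\le e^{-c|v|^2}$ on $[-\pi,\pi]^d$ for $z$ near $\boldsymbol\mu_\theta$. All $z_l$ are bounded away from zero there. The conditional characteristic function $\chi=\prod_l\chi_l^{Nz_l}$ therefore satisfies
$$|\chi(v)|+|\partial_\theta\chi(v)|\le CNe^{-cN|v|^2}.$$

Substitute $v=\epsilon w$ in the Fourier inversion formula. The region $|w|>N^\delta$ contributes less than any power of $\epsilon$. On the remaining region,
$$\chi(\epsilon w)e^{-\mathrm i\epsilon^{-1}w'\mu_\theta}=\exp\{\epsilon^{-2}\kappa(\epsilon w,\boldsymbol\mu_\theta+\epsilon\boldsymbol\xi_{t-1})\},\qquad \kappa(v,z)=\sum_lz_l\log\chi_l(v)-\mathrm iv'\mu_\theta.$$
We have $\kappa(0,z)=0$ and $\partial_v\kappa(0,z)=\mathrm i(f_\theta(z)-\mu_\theta)$. The exponent thus has the Taylor expansion
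$$\mathrm iw'A_\theta\boldsymbol\xi_{t-1}-\tfrac12w'\Sigma_\theta w+\sum_{j\ge1}\epsilon^j\kappa_j(w,\boldsymbol\xi_{t-1}),$$
where $\kappa_j$ is a polynomial of degree $j+2$.

Expand the exponential of the last sum through order $K$. The integrated remainder is $O(\epsilon^{K+1}N^{C\delta})$, which is $O(\epsilon^K)$ for small $\delta$. Each retained term may be integrated over $\mathbb R^d$ with negligible error, and gives $\varphi(e_t)$ times a polynomial.

For $\partial_\theta\pi_\theta$, the integrand has the extra factor $N\sum_lz_l\partial_\theta\log\chi_l(\epsilon w)$. This vanishes at $w=0$, so its expansion starts at order $\epsilon^{-1}$. This proves A3. ∎

**Proof of Proposition 2.** Both laws have central moments of the order required in A1(b). In the beta case, put $y=X_t/N$. The score is bounded by $CN(1+|\log y|+|\log(1-y)|)$, and these logarithms have bounded moments. In the Gaussian case the score is quadratic in the standardized shock, with polynomially bounded coefficients. So A2 holds.

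Near the equilibrium, with $y=X_t/N$ in both cases,
$$\log(\epsilon^{-d}\pi_\theta)\sim-N\mathcal I_\theta(y,z)+\sum_{j\ge0}N^{-j}a_{j,\theta}(y,z).$$
The coefficients are smooth, and the expansion may be differentiated in $\theta$. In the Gaussian case it is exact, with $\mathcal I=\frac12(y-f)'V^{-1}(y-f)$. In the beta case it follows from Stirling's series for the log-gamma and digamma functions, with
$$\mathcal I=\phi_\theta\Big[f\log\frac fy+(1-f)\log\frac{1-f}{1-y}\Big].$$
In both cases $\mathcal I$ has a nondegenerate minimum in $y$, equal to zero, at $y=f_\theta(z)$. Its $\theta$-derivative also vanishes there. Substituting $y=\mu_\theta+\epsilon\xi_t$ and $z=\boldsymbol\mu_\theta+\epsilon\boldsymbol\xi_{t-1}$, and expanding in $\epsilon$, gives A3. ∎

**Proof of Theorem 2.** The components of the quasi-score are
$$\Psi_a=\epsilon^{-1}(\mathbf 1_T\otimes\partial_a\alpha)'\Gamma_\theta^{-1}\eta+\tfrac12\eta'\Gamma_\theta^{-1}(\partial_a\Gamma_\theta)\Gamma_\theta^{-1}\eta-\tfrac12\mathrm{tr}(\Gamma_\theta^{-1}\partial_a\Gamma_\theta). \tag{A.4}$$
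The linear and quadratic forms are additive by Lemma 4. Apply Theorem 1 with $K=0$ for $\alpha$ and with $K=1$ for $\beta$. Together with Lemma 2, this gives, for all $T\ge1$,
$$\|D^{-1}(S_T-\Psi+\mathrm E\Psi)\|_q\le C\epsilon,\qquad \|D^{-1}S_T\|_q\le C. \tag{A.5}$$
Since $\mathrm E^*\Psi=0$, Lemma 6 gives
$$|D^{-1}\mathrm E\Psi|\le C\epsilon\sqrt T,\qquad \mathrm{Var}(D^{-1}\Psi)=\mathrm{Var}^*(D^{-1}\Psi)+o(1). \tag{A.6}$$

The entries of $\mathrm{Var}^*(\Psi)$ are
$$N(\mathbf 1_T\otimes\partial_a\alpha)'\Gamma_\theta^{-1}(\mathbf 1_T\otimes\partial_b\alpha)+\tfrac12\mathrm{tr}(\Gamma_\theta^{-1}\partial_a\Gamma_\theta\,\Gamma_\theta^{-1}\partial_b\Gamma_\theta).$$
By Lemma 4(iii) and Parseval's identity, $\mathrm{Var}^*(D^{-1}\Psi)\to J$ uniformly. This proves the first claim, and shows that $I_T\succeq cD^2$ for large $N$ and $T$.

For any centred $U$, linear projection gives
$$0\le h'[I_T-\mathcal G(U)]h=\min_b\|h'S_T-b'U\|_2^2\le\|h'(S_T-U)\|_2^2. \tag{A.7}$$
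For $U=\Psi-\mathrm E\Psi$, the right side is at most $C\epsilon^2|Dh|^2\le CN^{-1}h'I_Th$. For the sum in (5), it is at most $CN^{-K}h'I_Th$. ∎

**Proof of Theorem 3.**

*Step 1: local asymptotic normality.* Fix $h$ and put $\theta_u=\theta_0+uD^{-1}h$ for $|u|\le1$. Replacing $\theta_u$ by $\theta_0$ shifts each $\eta_t$ by $O(T^{-1/2})$. By Lemma 4, it changes the entries of the matrices in (A.4) by $O(T^{-1/2}\rho^{|i-j|})$.

Hence $D^{-1}[\Psi(\theta_u)-\Psi(\theta_0)]$ is a constant plus $T^{-1}$ times an additive polynomial in $\eta(\theta_u)$. Its variance under $\theta_u$ is $O(1/T)$. By (A.5) and Theorem 2, Lemma 7 applies with the statistic $h'\Delta$ and $\sigma^2=h'Jh$. This gives (10) for each $h$, and the normal limit of $\Delta$. Uniformity in $h$ is proved in Step 4.

*Step 2: identification.* There is a fixed integer $k_1$ such that
$$|\theta-\bar\theta|\le C\Big(|\alpha-\bar\alpha|+\sum_{k=0}^{k_1}|\Gamma_\theta(k)-\Gamma_{\bar\theta}(k)|\Big)\quad\text{for all }\theta,\bar\theta\in\bar\Theta. \tag{A.8}$$
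Otherwise, take violating pairs with $C=k_1\to\infty$ and pass to a convergent subsequence. Distinct limits contradict injectivity in A4. Equal limits give a unit direction along which $\alpha$ and every $\Gamma_\theta(k)$ have derivative zero, contradicting $J_\beta\succ0$.

*Step 3: the Gaussian estimators.* Use the coordinates
$$v=T^{-1/2}D(\theta-\theta_0),\qquad v_\alpha=\sqrt N(\alpha-\alpha_0).$$
Then $\eta(\theta)=\eta(\theta_0)-\mathbf 1_T\otimes v_\alpha$. Let $\mathrm E^*$ refer to the working model at $\theta_0$.

By Lemmas 2 and 6, an additive polynomial in $\eta(\theta_0)$, divided by $T$, differs from its working mean by $o_p(1)$. For the linear and quadratic forms in $L_T$ and its derivatives, this is uniform in $\theta$. Indeed, their Lipschitz constants after division by $T$ are at most $C(1+|\eta(\theta_0)|^2/T)=O_p(1)$. Therefore
$$\sup_\theta\frac{|L_T(\theta)-\mathrm E^*L_T(\theta)|}{T(1+|v|)}=o_p(1).$$

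The difference $\mathrm E^*[L_T(\theta_0)-L_T(\theta)]$ is a Kullback–Leibler divergence between Gaussian laws whose covariance eigenvalues lie in $[c,C]$. It is at least
$$c\big(T|v_\alpha|^2+\|\Gamma_\theta-\Gamma_{\theta_0}\|_{\rm Frob}^2\big)\ge cT|v|^2,$$
by (A.8). So the coordinate $\tilde v$ of $\tilde\theta$ is $o_p(1)$.

Put $\Lambda(v)=T^{-1/2}D^{-1}[\Psi(\theta)-\mathrm E_\theta\Psi(\theta)]$. Then $\Lambda(0)=T^{-1/2}\Delta$ and, by Lemma 3,
$$\partial_v\Lambda=D^{-1}\big[\partial_\theta\Psi-\mathrm E_\theta\partial_\theta\Psi-\mathrm{Cov}_\theta(\Psi,S_T)\big]D^{-1}.$$
Consider a ball $|v|\le\tau$ with $\tau\to0$. Uniformly on this ball, the normalized Hessian and its expectation both tend to $-J$. This follows from the law of large numbers above and the Gaussian information identity. The normalized covariance tends to $J$ by (A.5). Thus $\partial_v\Lambda\to-J$ uniformly in probability.

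Let $\tau\to0$ so slowly that $|\tilde v|+T^{-1/2}=o_p(\tau)$. With probability tending to one, $v\mapsto v+J^{-1}\Lambda(v)$ is a contraction of the ball into itself. Its fixed point $\hat v$ is the only root in the ball, and $\sqrt T\hat v=J^{-1}\Delta+o_p(1)$. Both $\hat v$ and $\tilde v$ are $o_p(\tau)$, so this root is the nearest to $\tilde v$.

If $D^{-1}\mathrm E\Psi(\theta_0)\to0$, the same argument applies to the equation $\Psi=0$, which $\tilde\theta$ solves. By (A.6), this covers both cases stated for $\tilde\theta$.

*Step 4: the exact MLE.* We follow the method of Ibragimov and Has'minskii (1981). Let $\hat M$ contain the sample mean of $\epsilon Y_t$ and its sample autocovariances at lags $0,\dots,k_1$. Let $M(\theta)$ contain their exact population values. By Lemma 2, $\|\hat M-M(\theta)\|_q\le CT^{-1/2}$ under $\theta$, for every $q$.

By (A.3), the difference between $M(\theta)$ and $(\sqrt N\alpha,\Gamma_\theta(0),\dots,\Gamma_\theta(k_1))$ has Lipschitz constant $O(\epsilon)$. With (A.8), this gives
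$$\sqrt T\,|M(\theta_0+D^{-1}h)-M(\theta_0)|\ge c|h|.$$
Let $\mathcal A=\{\sqrt T|\hat M-M(\theta_0)|\le c|h|/2\}$. For every $n$, both $P_{\theta_0}(\mathcal A^c)$ and $P_{\theta_0+D^{-1}h}(\mathcal A)$ are at most $C|h|^{-n}$.

Take $q=2m+1$ and $F(h)=(P_{\theta_0+D^{-1}h}/P_{\theta_0})^{1/q}$. Hölder's inequality on $\mathcal A$ and on its complement gives the first bound below, and (A.5) gives the second:
$$\mathrm E_{\theta_0}F(h)\le C|h|^{-q},\qquad \mathrm E_{\theta_0}|\nabla F(h)|^q\le C.$$

Since $q>m$, Morrey's inequality bounds the oscillation of $F$ on a ball of radius $s$ by $Cs$ times the $q$th root of the average of $|\nabla F|^q$ there. Take a ball of radius $1/R$ centred in the shell $R\le|h|\le2R$. If $F$ reaches 1 on it, then either its average or its oscillation is at least $1/2$. This has probability at most $CR^{-q}$.

The part of the shell corresponding to $\Theta$ is covered by $CR^{2m}$ such balls. For large $T$, they all correspond to subsets of $\bar\Theta$. Summing over balls and dyadic shells gives
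$$P_{\theta_0}\big(|D(\hat\theta_{ML}-\theta_0)|\ge R\big)\le C/R.$$
Morrey's inequality also makes $F$ stochastically equicontinuous on bounded sets. Hence (10) holds uniformly on them. The quadratic in (10) is strictly concave with maximizer $J^{-1}\Delta$, so (11) follows for the MLE. ∎

**Proof of Corollary 1.** Let $D_1=\mathrm{diag}(\sqrt N,I)$, and let $s_t^*$ be the gradient of $-\frac12\log\Sigma_\theta-e_t^2/(2\Sigma_\theta)$. We have $s_{p+1}=S_{p+1}-S_p$, and the same relation holds in the working model. So (A.5) and (A.6) give $\|D_1^{-1}(s_t-s_t^*)\|_2\le C\epsilon$.

With $u_t=\epsilon(Y_t-\lambda_t)$, the gradient of a term of (4) is
$$s_t^{PV}=\frac{\epsilon^{-1}(\partial_\theta f)\,u_t}{\sigma^2}+\frac{(\partial_\theta\sigma^2)(u_t^2-\sigma^2)}{2\sigma^4}.$$
Differentiating $f_\theta(\boldsymbol\mu_\theta)=\alpha$ shows that, at the equilibrium, $\partial_\beta f=0$ and $\partial_\alpha f=1-A_\theta\mathbf 1_p$. Also $\sigma^2(\boldsymbol\mu_\theta,\theta,0)=\Sigma_\theta$, by A3 and the uniform integrability given by A1(b).

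By Taylor's formula, each of the following holds with error $O(\epsilon)$ in every $L^q$:
$$u_t=e_t,\quad \sigma^2=\Sigma_\theta,\quad \partial_\beta\sigma^2=\partial_\beta\Sigma_\theta,\quad \partial_\alpha f=1-A_\theta\mathbf 1_p,\quad \epsilon^{-1}\partial_\beta f=(\partial_\beta A_\theta)\boldsymbol\xi_{t-1}.$$
States outside a fixed neighbourhood of the equilibrium are negligible, by Lemma 1 and polynomial growth. Therefore $\|D_1^{-1}(s_t^{PV}-s_t^*)\|_2\le C\epsilon$.

Differentiating the first two conditional moments shows that the expected negative Hessian of a term of (4) equals $\mathrm E(s_t^{PV}s_t')$. Thus $\Sigma_{PV}^{-1}$ is the Godambe information of $s_t^{PV}$ for one transition. Since $D_1^{-1}\iota D_1^{-1}\to J\succ0$, the argument of (A.7) gives $(1-C/N)\iota\preceq\Sigma_{PV}^{-1}\preceq\iota$. ∎

**Proof of Theorem 4.** In a linear model, the sum of independent stationary chains of sizes $N_1$ and $N_2$ is a stationary chain of size $N_1+N_2$. By uniqueness, cumulants are additive in $N$, hence proportional to $N$. Lemmas 1 and 6 identify $c_1=\alpha$ and $c_2=\Gamma_\theta$. So neither $\eta$ nor the working law of $\eta$ depends on $\theta$. By Lemma 3, each $\dot c_j$ is continuous in $\theta$.

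For $j\ge2$, the cumulants of $\eta$ are $\epsilon^{j-2}c_j$. Fix $T$ and a polynomial $U$. Differentiating the moment–cumulant formula gives the finite sum
$$\mathrm E(US_T)=\sum_{j\ge k}\frac{\epsilon^{j-2}}{j!}\sum_{t_1,\dots,t_j}\dot c_j(t_1,\dots,t_j)\,\mathrm E(\partial_{t_1}\cdots\partial_{t_j}U).$$
Compare this with (5), letting $N\to\infty$. Taking $U=G_j$ successively shows that $G_j=0$ for $j<k-2$. At the next order, Gaussian integration by parts shows that $G_{k-2}$ equals, up to a constant, the Hermite polynomial
$$H_\theta=\frac{(-1)^k}{k!\,\varphi_\Gamma(\eta)}\sum_{t_1,\dots,t_k}\dot c_k(t_1,\dots,t_k)\,\partial_{t_1}\cdots\partial_{t_k}\varphi_\Gamma(\eta),$$
where $\varphi_\Gamma$ is the $\mathcal N(0,\Gamma_\theta)$ density. These identities hold for each $T$. So (5) gives, uniformly in $T$,
$$\|n^{-1/2}S_T-T^{-1/2}(H_\theta-\mathrm EH_\theta)\|_2\le C\epsilon. \tag{A.9}$$

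The top-degree coefficients of $H_\theta$ are $(\Gamma_\theta^{-1})^{\otimes k}\dot c_k/k!$. They decay exponentially in the spread of the dates, because $G_{k-2}$ is additive. Multiplying by $\Gamma_\theta^{\otimes k}$ shows that $\dot c_k$ does too, uniformly in $\theta$. In particular $\dot g_k$ is well defined, and $J_k$ is continuous in $\theta$.

Hermite orthogonality gives
$$\mathrm{Var}^*(H_\theta)=\frac1{k!}\big\langle\dot c_k,(\Gamma_\theta^{-1})^{\otimes k}\dot c_k\big\rangle.$$
By Lemma 4(iii) and Parseval's identity, this is $TJ_k+O(1)$. Lemma 6 and (A.9) prove claim 1, uniformly in $\theta$.

Claim 2 follows from $\|P_\theta-P_{\bar\theta}\|_{L^1}\le|\theta-\bar\theta|\sup\sqrt{I_T}$.

For claim 3, let $\theta_u=\theta_0+uhn^{-1/2}$. The variance formula, dominated convergence and Lemma 6 give $\mathrm{Var}_{\theta_u}(H_{\theta_u}-H_{\theta_0})=o(T)$. Lemma 7 now applies with the statistic $hT^{-1/2}(H_{\theta_0}-\mathrm E_{\theta_0}H_{\theta_0})$. ∎

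**Proof of Corollary 2.** Let $b_3$ and $w_3$ be the third cumulants of the thinning and innovation summands. Perturb three thinning probabilities linearly, so that $a$ is fixed and $b$ has derivative one. Perturb four innovation probabilities linearly, so that $w_1$, $b\alpha+w_2$ and $b_3\alpha+w_3$ are fixed. Both perturbations exist because Vandermonde matrices are invertible. On a small interval they satisfy Proposition 1, and they leave $c_1$ and $c_2$ unchanged.

The residuals $v_t=Y_t-\lambda_t$ are martingale differences with variance $N\Sigma$. Up to permutation, their only possibly nonzero third cumulants are
$$\mathrm Ev_t^3=N(b_3\alpha+w_3),\qquad \mathrm E(v_t^2v_{t-j})=Nb\Sigma a^{j-1}\quad(j\ge1).$$
The formula for $J_3$ is unchanged by a fixed invertible linear filter. Therefore
$$J_3=\frac{3}{6\Sigma^3}\sum_{j\ge1}\Sigma^2a^{2(j-1)}=\frac1{2\Sigma(1-a^2)}.$$

For the unrestricted PVQMLE, the expected Hessian is block diagonal between mean and variance parameters. Write $\nu_t/N=\Sigma+(\epsilon b)\xi_{t-1}\ge w_2$, with $\alpha$ held at its true value. In the coordinates $(\Sigma,\epsilon b)$, the expected negative Hessian and the variance of the quasi-score both converge to
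$$\frac1{2\Sigma^2}\,\mathrm{diag}\Big(1,\frac{\Sigma}{1-a^2}\Big),$$
by Lemma 6. The sandwich variance for $b$ is thus $2N\Sigma(1-a^2)(1+o(1))$. The same computation for the mean block gives the limit $1-a^2$ for $a$, so $\psi(a)$ does not affect the leading term. ∎

### A.2 Technical lemmas

Assumptions A1–A3 are in force in Lemmas 1–6.

**Lemma 1.** *The chain has a unique stationary law, under which $\|\xi_t\|_q\le C$ for every $q$. From a fixed initial state, $\|\boldsymbol\xi_k\|_q\le C(1+\rho^k|\boldsymbol\xi_0|)$, and the law of $\mathbf X_k$ is within $C\rho^k(1+|\boldsymbol\xi_0|)$ of stationarity in total variation. Under stationarity, if $U$ and a $\sigma$-field $\mathcal H$ depend on opposite sides of a time gap of length $k$, then*
$$\|\mathrm E(U\mid\mathcal H)-\mathrm EU\|_q\le C\rho^k\|U\|_{2q}. \tag{A.10}$$

**Proof of Lemma 1.** Compare the chain with the deterministic recursion that has the same start. Induction using A1 gives, for fixed $k$,
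$$\|\boldsymbol\xi_k\|_q\le C_0\rho^k|\boldsymbol\xi_0|+C_{k,q}(1+|\boldsymbol\xi_0|)^{1/2},$$
where $C_0$ and $\rho$ come from A1(a). Choose $k_0\ge p$ with $C_0\rho^{k_0}\le1/4$. Then $\|\boldsymbol\xi_{k_0}\|_q\le\frac12|\boldsymbol\xi_0|+C$. Iteration gives the moment bound from a fixed state.

Fix $R$. By A3, for large $N$ the transition density is at least $c_R\epsilon^d$ when $|\xi_t|\le1$ and $|\boldsymbol\xi_{t-1}|\le R+p$. So, from $|\boldsymbol\xi_0|\le R$, the $k_0$-step kernel dominates a fixed multiple of the uniform law on the states whose $p$ components all satisfy $|\xi|\le1$.

We now use Harris's theorem in the form given by Hairer and Mattingly (2011). Suppose that a kernel satisfies $PV\le\frac12V+B$, and dominates $c$ times a fixed probability measure on $\{V\le R\}$ for some $R>4B$. Then it has a unique invariant law, and $P^k(x,\cdot)$ is within $C\rho^k(1+V(x))$ of it in total variation. The constants depend only on $B$, $c$ and $R$.

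Apply this to the $k_0$-step kernel with $V=|\boldsymbol\xi|$. Fatou's lemma gives the stationary moments. The strong mixing coefficients $\mathfrak a_k$ are then at most $C\rho^k$. Finally, (A.10) follows from the inequality $\|\mathrm E(U\mid\mathcal H)-\mathrm EU\|_q\le6\,\mathfrak a_k^{1/(2q)}\|U\|_{2q}$ of McLeish (1975). ∎

**Lemma 2.** *Let each $U_t$ be concentrated at $t$ with size $a$. For $q\ge2$ and any set $\mathcal T$ of $n$ dates,*
$$\Big\|\sum_{t\in\mathcal T}(U_t-\mathrm EU_t)\Big\|_q\le Ca\sqrt n,\qquad |\mathrm{Cov}(U_s,U_t)|\le Ca^2\rho^{|s-t|}.$$

**Proof of Lemma 2.** Let $\mathcal P_sU=\mathrm E(U\mid\mathcal F_s)-\mathrm E(U\mid\mathcal F_{s-1})$. For $k\ge1$, approximate $U_t$ on a window of radius $k-1$. This gives $\|\mathcal P_{t+k}U_t\|_q\le Ca\rho^k$.

Next approximate $U_t$ on a window of radius $\lfloor k/2\rfloor$ and use (A.10). This gives $\|\mathrm E(U_t\mid\mathcal F_{t-k})-\mathrm EU_t\|_q\le Ca\rho^k$.

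Hence $U_t-\mathrm EU_t=\sum_{k\in\mathbb Z}\mathcal P_{t+k}U_t$, with terms of norm at most $Ca\rho^{|k|}$. For fixed $k$ these terms are martingale differences in $t$. Apply Burkholder's inequality and sum over $k$. The covariance bound follows from the orthogonality of the projections. ∎

**Lemma 3.** *Let $U$ be a function of $X_O$ with polynomial growth. Then $\mathrm E_\theta U$ is continuously differentiable, and*
$$\partial_\theta\mathrm E_\theta U=\mathrm E_\theta(US_O),\qquad S_O=\sum_{t\le T}\mathrm E(s_t\mid X_O). \tag{A.11}$$

**Proof of Lemma 3.** Fix $N$, $T$ and $U$, on which the constants in this proof may depend. Start the chain from a fixed state at time $-n$, and denote expectation by $\mathrm E^n$. Assumption A2 and Lemma 1 give the uniform integrability needed to differentiate under the integral. Thus $s_t$ has conditional mean zero, and
$$\partial_\theta\mathrm E^nU=\sum_{t=-n+1}^T\mathrm E^n(Us_t),$$
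which is continuous in $\theta$.

For $t\le0$, the summand equals $\mathrm E^n\{s_t[\mathrm E(U\mid\mathbf X_t)-\mathrm EU]\}$. By the total variation and moment bounds of Lemma 1, it is at most $C\rho^{|t|}$, uniformly in $n$ and $\theta$. The same bounds show that $\mathrm E^nU$ and each summand converge to their stationary values, uniformly in $\theta$. This proves (A.11). The series for $S_O$ converges in every $L^q$ by (A.10). ∎

For counts, taking $U$ to be an indicator shows that $S_O$ is the ordinary score. With continuous coordinates, (A.11) says that the density $P_\theta$ of $X_O$ has weak $\theta$-gradient $P_\theta S_O$. Then $P_\theta^{1/q}$ has weak gradient $q^{-1}P_\theta^{1/q}S_O$, which lies in $L^q(d\theta)$ for almost every sample. For $q>m$, Morrey's inequality provides a version that is continuous in $\theta$. We use this version to define the MLE.

Write the filter defining $e_t$ as $e=B\xi$, and put $Q=B'(I\otimes\Sigma_\theta^{-1})B$. This is the inverse covariance operator of the working model on $\ell^2(\mathbb Z\times\{1,\dots,d\})$.

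**Lemma 4.** *Let $O$ be any set of sites and $H$ its complement in $\mathbb Z\times\{1,\dots,d\}$.*

*(i) The operator $R=(Q_{HH})^{-1}$ satisfies $|R_{ij}|\le C\rho^{|i-j|}$.*

*(ii) The same bound holds for $\Gamma_O$, $\Gamma_O^{-1}$ and their $\theta$-derivatives of any fixed order. Also $cI\preceq\Gamma_O\preceq CI$.*

*(iii) The matrix $\Gamma_\theta^{-1}$ in (2) is the block Toeplitz matrix with symbol $g_\theta^{-1}$, plus a matrix whose absolute entries have sum at most $C$.*

**Proof of Lemma 4.** Differentiating the bound in A1(a) at the equilibrium shows that the autoregression is stable. By compactness, $cI\preceq Q\preceq CI$, and the same holds for $Q_{HH}$. The operator $Q$ has bandwidth $p$. In the Neumann series $R=C^{-1}\sum_n(I-Q_{HH}/C)^n$, the $n$th term has norm at most $\rho^n$ and bandwidth $np$. This proves (i).

Claim (ii) follows from $\Gamma_O=(Q^{-1})_{OO}$, from $\Gamma_O^{-1}=Q_{OO}-Q_{OH}RQ_{HO}$, and from $\partial R=-R(\partial Q_{HH})R$.

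For (iii), let $\tilde Q$ be the doubly infinite matrix with symbol $g_\theta^{-1}$. Its entries decay exponentially, by (ii). Partition it into the dates inside and outside $[1,T]$, labelled 1 and 2. Then $\Gamma_\theta^{-1}=\tilde Q_{11}-\tilde Q_{12}\tilde Q_{22}^{-1}\tilde Q_{21}$. The operator $\tilde Q_{22}^{-1}$ is bounded, and the Euclidean norms of the rows of $\tilde Q_{12}$ have a bounded sum. ∎

Let $\mathrm E_i$ denote conditional expectation given all sites other than $i$. Define
$$\mathcal D_iu=(Q\xi)_i\,u-\partial u/\partial\xi_i.$$
Under the working model, $\mathrm E_i^*\mathcal D_iu=0$ for polynomials $u$. The next lemma corrects this identity for the true chain.

**Lemma 5.** *For every site $i$ and integer $n\ge0$, there are polynomials $b_{i,n,j}$ in the variables within distance $p$ of $i$ such that, for all $K\ge1$ and $q$,*
$$\Big\|\mathrm E_i\Big[\mathcal D_i(\xi_i^n)-\sum_{j=1}^{K-1}\epsilon^jb_{i,n,j}\Big]\Big\|_q\le C\epsilon^K. \tag{A.12}$$
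*The conditional expectation depends only on sites within distance $p$ of $i$. There are also polynomials $s_{t,j}$ in $(\xi_t,\boldsymbol\xi_{t-1})$ such that*
$$\Big\|s_t-\sum_{j=-1}^{K-1}\epsilon^js_{t,j}\Big\|_q\le C\epsilon^K. \tag{A.13}$$
*For fixed $n$ and $j$, these polynomials have bounded degrees and coefficients, and do not depend on $N$ or $K$.*

**Proof of Lemma 5.** Let $t$ be the date of $i$. By the Markov property, the conditional law of $X_i$ involves only the window $X_{t-p},\dots,X_{t+p}$. The law of this window is the law of $\mathbf X_{t-1}$ times the density $\Pi=\prod_{s=t}^{t+p}\pi_\theta(X_s\mid\mathbf X_{s-1})$.

Fix a large integer $M$ and a small $\delta$. Let $\mathcal B$ be the event that $|\xi_i|\le N^\delta$ and that the other standardized coordinates in the window are at most $N^{\delta/2}$ in absolute value. By Lemma 1, its complement has probability smaller than any power of $\epsilon$.

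Put $\Phi=\prod_{s=t}^{t+p}\varphi(e_s)$. Multiply the $p+1$ formal series $\sum_j\epsilon^jW_j$ from A3. Let $V=1+\sum_{j=1}^M\epsilon^jV_j$ be the reciprocal series, truncated at order $M$. The $V_j$ are polynomials and do not depend on $M$. On $\mathcal B$,
$$V\Pi=\epsilon^{d(p+1)}[\Phi+O(\epsilon^MN^{C\delta})],$$
where the exponent $C$ does not depend on $\delta$.

Since $-\partial_i\log\Phi=(Q\xi)_i$, we have
$$\Phi\,\mathcal D_i(\xi_i^n)=-\partial_i(\Phi\,\xi_i^n).$$
The integral of this function over $\xi_i\in\mathbb R$ is zero. If the coordinate is discrete, Poisson summation shows that its Riemann sum with mesh $\epsilon$ is $O(\epsilon^MN^{C\delta})$. As a function of $\xi_i$, $\Phi$ is Gaussian with centre $O(N^{\delta/2})$ and bounded variance. So restricting to $|\xi_i|\le N^\delta$ causes a negligible error.

Put $U=V\mathcal D_i(\xi_i^n)$. Integrate first over $X_i$, take absolute values, and then integrate over the other coordinates. The rescaled volume of the box is $O(N^{C\delta})$, so for small $\delta$
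$$\|\mathrm E_iU\|_1\le C\epsilon^MN^{C\delta}\le C\epsilon^{M-1}.$$
All moments of $U$ are bounded. The inequality
$$\mathrm E|Z|^q\le(\mathrm E|Z|)^{1/2}(\mathrm E|Z|^{2q-1})^{1/2} \tag{A.14}$$
therefore gives $\|\mathrm E_iU\|_q\le C\epsilon^K$ when $M>2qK+1$. The terms of $U$ of order at least $K$ have norm $O(\epsilon^K)$. This proves (A.12) with $b_{i,n,j}=-V_j\mathcal D_i(\xi_i^n)$.

For (A.13), let the $s_{t,j}$ be the coefficients of the formal quotient $(\sum\epsilon^j\tilde W_j)/(\sum\epsilon^jW_j)$. Let $\bar s$ be its truncation at order $M-1$. On the box in A3,
$$|\partial_\theta\pi_\theta-\bar s\,\pi_\theta|\le C\epsilon^{d+M-1}N^{C\delta}.$$
By A2 and Lemma 1, each moment of $s_t$ is bounded by a power of $N$ that does not depend on $M$. The complement of the box is thus negligible, and $\|s_t-\bar s\|_1\le C\epsilon^{M-2}$. Apply (A.14) with $M$ large, and discard the terms of order at least $K$. ∎

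The following lemma is the main step.

**Lemma 6.** *Let $F$ be a polynomial localized at $t$, and let $O$ be a finite, possibly empty, set of sites. There are polynomials $F^{(j)}$ in $\xi_O$, localized at $t$, such that for every $K\ge1$*
$$\mathrm E(F\mid X_O)=\sum_{j=0}^{K-1}\epsilon^jF^{(j)}+\mathrm E(r\mid X_O), \tag{A.15}$$
*where $r$ is concentrated at $t$ with size $\epsilon^K$. The maps $F\mapsto F^{(j)}$ do not depend on $N$ or $K$, and $F^{(0)}=\mathrm E^*(F\mid\xi_O)$.*

*In particular, $\mathrm EF$ has an expansion in powers of $\epsilon$ that starts with $\mathrm E^*F$. For additive $G$,*
$$|\mathrm EG-\mathrm E^*G|\le C\epsilon T,\qquad |\mathrm{Var}\,G-\mathrm{Var}^*G|\le o(1)\,T,$$
*where $o(1)\to0$ as $N\to\infty$, uniformly in $T$ and $\theta$.*

**Proof of Lemma 6.** Let $H$ be the complement of $O$. Call $(u_i)_{i\in H}$ a *field* if, for some $\rho$, the polynomials $\rho^{-|i-t|}u_i$ are uniformly localized at $t$.

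We use one closure property. If $(u_i)$ is a field and each $b_i$ is localized at the date of $i$, then $\sum_iu_ib_i$ is localized at $t$. Indeed, a variable $\xi_j$ of $b_i$ satisfies $|j-t|\le|j-i|+|i-t|$. Degrees are bounded, so the required decay follows after replacing $\rho$ by a fixed root of $\rho$.

*Step 1: an algebraic decomposition.* We claim that
$$F=F^{(0)}+\sum_{i\in H}\mathcal D_iu_i, \tag{A.16}$$
where $F^{(0)}$ is a localized polynomial in $\xi_O$ and $(u_i)$ is a field. With $R$ as in Lemma 4, every $j\in H$ satisfies
$$\xi_j=\hat\xi_j+\sum_{i\in H}R_{ji}(Q\xi)_i,\qquad \hat\xi_j=-(RQ_{HO}\xi_O)_j.$$

We use induction on the degree of $F$ in the latent variables. There is nothing to prove if this degree is zero. Otherwise write $F=F_O+\sum_{j\in H}\xi_jF_j$. Here $F_O$ involves only $\xi_O$, and $(F_j)$ is a field of smaller latent degree. By Lemma 4, $v_i=\sum_jR_{ji}F_j$ is a field, and
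$$F=\Big[F_O+\sum_{j\in H}\hat\xi_jF_j+\sum_{i\in H}\partial_iv_i\Big]+\sum_{i\in H}\mathcal D_iv_i.$$
The bracket is localized at $t$ and has smaller latent degree. This proves (A.16). Taking working conditional expectations gives $F^{(0)}=\mathrm E^*(F\mid\xi_O)$.

*Step 2: gaining a power of $\epsilon$.* Write $u_i=\sum_nu_{i,n}\xi_i^n$, where $u_{i,n}$ does not involve $\xi_i$. For each $n$, $(u_{i,n})_i$ is a field, and
$$\mathcal D_iu_i=\sum_nu_{i,n}\mathcal D_i(\xi_i^n).$$
Let $r_{i,n}$ be the conditional expectation in (A.12). Since $i\notin O$, we may apply $\mathrm E_i$ inside $\mathrm E(\,\cdot\mid X_O)$, and $u_{i,n}$ factors out of $\mathrm E_i$. Hence
$$\mathrm E(F\mid X_O)=F^{(0)}+\sum_{j=1}^{K-1}\epsilon^j\,\mathrm E\Big(\sum_{i,n}u_{i,n}b_{i,n,j}\,\Big|\,X_O\Big)+\mathrm E\Big(\sum_{i,n}u_{i,n}r_{i,n}\,\Big|\,X_O\Big).$$
All series converge absolutely in every $L^q$.

Each $r_{i,n}$ has norm $O(\epsilon^K)$ and depends only on sites within distance $p$ of $i$. Expand the last sum into monomials times $r_{i,n}$. By Hölder's inequality, the terms that involve a date outside $[t-k,t+k]$ have total norm $O(\epsilon^K\rho^k)$. So this sum is concentrated at $t$ with size $\epsilon^K$.

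Each middle sum is a polynomial localized at $t$, constructed without reference to $N$ or $K$. Apply (A.15) to it with order $K-j$. Induction on $K$ then proves (A.15).

*Step 3: moments.* Taking $O=\varnothing$ gives the expansion of $\mathrm EF$. Summing over $t$ gives the bound on $\mathrm EG$.

For the variance, write $G=\sum_{t=1}^TF_t$ with $F_t$ localized at $t$. For $|s-t|\le k$, the product $F_sF_t$ is localized, with constants depending on $k$. So the true and working covariances differ by at most $C_k\epsilon$. Both covariances are $O(\rho^{|s-t|})$, by Lemma 2 and its Gaussian counterpart. The difference of the variances is thus at most $T(C_k\epsilon+C\rho^k)$. Let $N\to\infty$ and then $k\to\infty$. ∎

**Lemma 7.** *Consider a sequence of paths of densities $(P_u)_{|u|\le1}$ with scores $S_u$, in the sense of (A.11). Let $\Delta$ be a polynomial statistic with $\mathrm E_0\Delta=0$. Suppose that, uniformly in $u$,*
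$$\mathrm E_u(S_u-\Delta+\mathrm E_u\Delta)^2\to0,\qquad \mathrm E_uS_u^2\to\sigma^2.$$
*Then, under $P_0$, $\Delta\xrightarrow{d}\mathcal N(0,\sigma^2)$ and $\log(P_1/P_0)=\Delta-\sigma^2/2+o_p(1)$.*

**Proof of Lemma 7.** We have $\partial_u\mathrm E_u\Delta=\mathrm{Cov}_u(\Delta,S_u)\to\sigma^2$, so $\mathrm E_u\Delta=u\sigma^2+o(1)$. Therefore $\mathrm E_u\Delta^2$ is bounded, and $R_u=S_u-\Delta+u\sigma^2$ tends to zero in $L^1(P_u)$, uniformly in $u$.

The $u$-derivative of $P_ue^{-u\Delta+u^2\sigma^2/2}$ is $R_uP_ue^{-u\Delta+u^2\sigma^2/2}$. Integrating in $u$ gives, for fixed $M$,
$$\int_{|\Delta|\le M}\big|P_ue^{-u\Delta+u^2\sigma^2/2}-P_0\big|\le e^{M+\sigma^2/2}\sup_v\mathrm E_v|R_v|\to0.$$
Since $\Delta$ is tight, this proves the likelihood expansion.

Now let $\mathcal L$ be a subsequential limit law of $\Delta$ under $P_0$, and let $\pm M$ be continuity points of it. The same display shows that
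$$\int_{-M}^Me^{ux-u^2\sigma^2/2}\,d\mathcal L(x)=\lim P_u(|\Delta|\le M)\in[1-CM^{-2},1].$$
Letting $M\to\infty$, the moment generating function of $\mathcal L$ is $e^{u^2\sigma^2/2}$ on $[-1,1]$. Hence $\mathcal L=\mathcal N(0,\sigma^2)$. ∎
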